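\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\FOT}{\ensuremath{\mathrm{FO}^2_{\mathrm T}}}
\newcommand{\EES}{\mbox{\textup{2-ExpSpace}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\In}{\mathtt{In}}
\newcommand{\Out}{\mathtt{Out}}
\newcommand{\cin}{\mathtt{in}}
\newcommand{\cout}{\mathtt{out}}
\newcommand{\srt}{\mathtt{sort}}
\newcommand{\tp}{\mathtt{tp}}
\newcommand{\Up}{\mathtt{Up}}
\newcommand{\may}{\trianglelefteq}
\newcommand{\lead}{\rightsquigarrow}
\newcommand{\flead}{\rightsquigarrow^{!}}
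\newcommand{\Until}{\mathbin{\mathsf U}}

\title{Two-Variable Logic with One Transitive Relation\\
over Finite, Infinite, and Partially Finite Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partially finite reasoning restricts attention to models in which a chosen
predicate is finite, and so covers both finite and unrestricted reasoning. It
was recently studied for the description logic $\mathcal S$, where the central
case is that of a single transitive role. We consider a single transitive
relation in the full two-variable fragment of first-order logic, with equality
and any number of further binary relations. For this logic even the
decidability of ordinary satisfiability has been open, a proof announced in
2013 having been withdrawn. We show that unrestricted, finite, and partially
finite satisfiability are all decidable and \EES-complete. For finite models
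this closes the gap between 2-ExpTime and 3-NExpTime. The upper bound rests on
a representation of infinite partial orders by labellings of the real line,
whose correctness can be stated in temporal logic.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Transitivity is one of the most common reasons why finite and unrestricted
reasoning give different answers. Gogacz, Murlak, Przyby{\l}ko, Rogova, and
Skrzypczak~\cite{GMPRS26} treat the two modes together by means of
\emph{partially finite models}, in which one distinguished concept has to be
finite while the rest of the domain is unconstrained. They prove that
conjunctive query entailment over such models is 2-ExpTime-complete for the
description logic $\mathcal S$. The heart of their argument is a structure
theorem for interpretations of one transitive role.

In $\mathcal S$ an element can only ask for successors. The two-variable
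fragment $\FO$, which is the usual first-order setting for description logics
without counting, also has inverse roles, nominals, role inclusions, and
negated roles. It is decidable~\cite{GKV97}, but it cannot express
transitivity, and it becomes undecidable when two relations are declared
transitive~\cite{Kie05,Kaz06}. This leaves the logic $\FOT$, in which exactly
one relation is declared transitive.

Szwast and Tendera announced that satisfiability for $\FOT$ is in
2-NExpTime~\cite{ST13}. They later found that their method works only for the
fragment with \emph{transitive witnesses}, where existential quantifiers are
guarded by the transitive relation, and they declared the general problem
open~\cite{ST19}. As far as we know, it has stayed open since. Finite
satisfiability is in 3-NExpTime, by a theorem of Pratt-Hartmann~\cite{PH18}.
The best lower bound we know of for either problem is
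2-ExpTime~\cite{Kie03}.

\paragraph{Incomparable witnesses.}
The difficulty comes from elements that ask for a witness \emph{not} related to
them. Suppose that the transitive relation is a partial order, and consider a
sentence saying that
\begin{itemize}
\item $A$ is a non-empty chain and $B$ is an antichain;
\item every element of $A$ is below some element of $B$;
\item every element of $B$ is incomparable to some element of $A$.
\end{itemize}
It has a model with $a_0\prec a_1\prec\cdots$ in $A$ and $b_0,b_1,\dots$ in
$B$, where $b_n$ is above exactly $a_0,\dots,a_n$. It has no model with finite
$B$: the greatest of the finitely many witnesses chosen in $A$ would be below
some $b$, and then so would be the witness of $b$. Thus infinitely many
unrelated elements of the same type must be attached to the chain at ever
greater heights. Moreover, an edge added to serve one requirement can destroy,
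through transitivity, a witness for another requirement arbitrarily far away.

\paragraph{Contribution.}
We prove that unrestricted, finite, and partially finite satisfiability for
$\FOT$ are \EES-complete (Theorem~\ref{thm:main}). This answers the question of
Szwast and Tendera, and shows that the bound announced in~\cite{ST13} cannot
hold unless 2-NExpTime equals \EES. It also determines the complexity of the
finite problem. As an application, we obtain partially finite reasoning for
description logics with all Boolean operations on roles, inverses, nominals,
and one transitive role.

After the preliminaries in Section~\ref{sec:prelim}, we solve the problem for
labelled partial orders in Section~\ref{sec:order}, which is the main part of
the paper. Section~\ref{sec:full} reduces $\FOT$ to that case, and
Section~\ref{sec:lower} gives the matching lower bound. The application is in
Section~\ref{sec:dl} and open questions are in Section~\ref{sec:end}. The
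appendix contains the details of an encoding in temporal logic.

\paragraph{Related work.}
Satisfiability with selected predicates required to be finite was studied for
$\mathcal{ALCHOIF}$ under the name \emph{mixed satisfiability}~\cite{focus}.
Finite query entailment with transitive roles is decidable for
$\mathcal{SOI}$, $\mathcal{SOF}$, and $\mathcal{SIF}$~\cite{GIM18};
see~\cite{IJMM25} for the complexity of entailment in $\mathcal S$. None of
these logics can ask for incomparable witnesses. On the other hand,
\cite{GIM18,GMPRS26} allow many transitive roles and arbitrary conjunctive
queries, which we do not.

Several of our tools have earlier sources. Passing from a transitive relation
to the partial order of its small cliques is standard~\cite{ST19,PH18}.
Splitting the elements of one type into linearly ordered blocks, and giving the
extremal blocks special treatment, follows Pratt-Hartmann's analysis of finite
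models~\cite{PH18}. The colouring in Section~\ref{sec:full} adapts his
chromatic structures~\cite{PH05}. Generating a partial order from a linear
order and a dependence relation is the basic idea of Mazurkiewicz
traces~\cite{traces}. The lower bound exploits the absence of asteroidal
triples in incomparability graphs~\cite{Gal67}. The main new ingredient of the
upper bound is the treatment of types that have no first or no last block.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{The logic.}
Sentences of $\FOT$ are first-order sentences with equality that use two
variables and predicates of arity one and two. One binary predicate $t$ must be
interpreted as a transitive relation. Every sentence $\varphi$ can be
transformed in polynomial time into a sentence in \emph{Scott normal form}
\begin{equation}\label{eq:scott}
\forall x\forall y\,\big(x\neq y\to\eta(x,y)\big)\ \wedge\
\bigwedge_{h=1}^m\forall x\exists y\,\big(x\neq y\wedge\psi_h(x,y)\big),
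\end{equation}
with $m\geq1$ and quantifier-free $\eta,\psi_h$, such that a structure with at
least two elements satisfies $\varphi$ iff it can be expanded to a model
of~\eqref{eq:scott}; see~\cite{GKV97}. One-element structures can be examined
directly, so we ignore them.

\paragraph{Orders and clusters.}
Partial orders $\prec$ are strict. We write $x\parallel y$ if $x$ and $y$ are
distinct and incomparable. Two elements of a structure are in the same
\emph{cluster} if they are equal or $t$ holds between them in both directions.
The relation $t$ induces a partial order $\prec$ on clusters.

\paragraph{Partially finite satisfiability.}
We study the following problem.
\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{c}{\textsc{Partially finite satisfiability}}\\
\textbf{Input:} & An $\FOT$ sentence $\varphi$ and a unary predicate $F$\\
\textbf{Output:} & True iff $\varphi$ has a model in which $F$ is finite
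\end{tabular}}
\end{center}
Unrestricted satisfiability is the case where $F$ does not occur in $\varphi$.
Finite satisfiability is obtained by adding the conjunct $\forall x\,F(x)$ for
a fresh $F$.

\paragraph{Temporal logic over the reals.}
Temporal formulas are built from propositions, Boolean connectives, and the
strict operators \emph{until} and \emph{since}. Propositions denote arbitrary
subsets of $\RR$. The formula $\alpha\Until\beta$ holds at $s$ if $\beta$ holds
at some $s'>s$ and $\alpha$ holds throughout $(s,s')$, and \emph{since} is its
mirror image.

\begin{theorem}[Reynolds~\cite{Rey10}]\label{thm:reynolds}
Satisfiability of temporal formulas over $\RR$ is in \textup{PSpace}.
\end{theorem}

\section{Single partial order}
\label{sec:order}

We begin with a combinatorial problem about labelled partial orders. In
Section~\ref{sec:full} their elements will be clusters.

\begin{definition}
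An \emph{order problem} $\OO$ consists of
\begin{itemize}
\item a finite set $\Sigma$ of \emph{sorts}, some of them \emph{critical}, and
a transitive relation $\may$ on $\Sigma$;
\item a finite set of \emph{channels} and, for each sort $\sigma$, the sets
$W(\sigma)$ and $R(\sigma)$ of channels that it \emph{writes} and \emph{reads};
\item for each sort, a set of \emph{demands} $(*,B)$ with
$*\in\{\prec,\succ,\parallel\}$ and $B\subseteq\Sigma$.
\end{itemize}
Sorts $\sigma,\tau$ are \emph{dependent} if
$W(\sigma)\cap R(\tau)\neq\emptyset$, and we require this relation to be
symmetric. A \emph{solution} is a non-empty partial order $(P,\prec)$ with a
function $\srt\colon P\to\Sigma$ such that
\begin{enumerate}
\item[(P1)] $x\prec y$ implies $\srt(x)\may\srt(y)$;
\item[(P2)] distinct elements of dependent sorts are comparable;
\item[(P3)] for each $x$ and each demand $(*,B)$ of $\srt(x)$ there is $y$ with
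$x*y$ and $\srt(y)\in B$;
\item[(P4)] only finitely many elements have critical sorts.
\end{enumerate}
\end{definition}

We apply the words \emph{critical}, \emph{dependent}, \emph{reads}, and
\emph{writes} to elements as well as to sorts. Reversing all orders and $\may$,
and exchanging $W$ with $R$, is a symmetry of everything below. We call it
\emph{mirroring}. The goal of this section is the following.

\begin{theorem}\label{thm:order}
Whether an order problem $\OO$ with $M$ sorts and $K$ channels has a solution
can be decided in space polynomial in $|\OO|+(6M+1)^{2K}$.
\end{theorem}

\subsection{Charts}

We shall draw solutions on the real line. Think of a channel as a wire running
from left to right: $x$ is below $y$ if a signal written by $x$ can be passed
on until $y$ reads it. This accounts for the comparabilities forced by (P2).
Those needed for (P3) will be routed through boundedly many \emph{places}. Some
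places are single reals. Others are intervals divided into infinitely many
windows, like the chain $A$ in the introduction. A single point of the drawing
may stand for infinitely many elements, one for each window, like the elements
$b_n$.

\paragraph{Frames.}
A \emph{frame} has a finite linearly ordered set of \emph{places}, each of
which is an \emph{anchor}, a \emph{rising ramp}, or a \emph{falling ramp}. A
\emph{gate} is a pair $(i,p)$ of a channel and a place. The frame also
specifies a set $\Sigma_Z\subseteq\Sigma$ for each ramp $Z$, and a set of
\emph{bridges}, which are pairs of gates $((i,p),(j,q))$ with $p\leq q$.

A \emph{label} is a pair $(\In,\Out)$ of sets of gates such that every pair in
$\In\times\Out$ is a bridge and, on each channel, $\In$ is closed downwards and
$\Out$ is closed upwards. It is \emph{steady} if, on each channel, the last
gate of $\In$ and the first gate of $\Out$ are at anchors whenever they exist.

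\paragraph{Layouts.}
A \emph{layout} over a frame realises the places as disjoint subsets of $\RR$,
in the given order. An anchor is a single real. A rising ramp is an interval
$[s_0,\theta)$ with \emph{marks} $s_0<s_1<\cdots$ converging to its
\emph{limit} $\theta$, and its $n$-th \emph{window} is $[s_n,s_{n+1}]$. A
falling ramp is the mirror image, with $n$-th window $[s_{n+1},s_n]$. For a
ramp $p$ we write $p_n^-$ and $p_n^+$ for the left and right end of the $n$-th
window. For an anchor $p$ we put $p^-_n=p^+_n=p$.

A layout also has a non-empty set of reals called \emph{points}. Each point is
isolated in this set, is not a mark, and has a sort. It is either \emph{fixed}
or \emph{loose}, and a loose point carries one or more labels. A \emph{token}
is a fixed point, or a loose point together with one of its labels. Tokens are
compared according to their points. Two points $x<x'$ of the same sort are
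\emph{separated} if some point in $[x,x']$ is dependent with them.

\paragraph{Paths.}
A \emph{position} is a ramp or a real outside all ramps, and positions are
linearly ordered in the obvious way. A \emph{port} is a pair of a channel and a
position, so gates are ports. For a loose token $x$, the sets $\In(x)$ and
$\Out(x)$ are given by its label. For a fixed token $x$ of sort $\sigma$ at
position $p$ we let
\[\In(x)=R(\sigma)\times\{p\},\qquad \Out(x)=W(\sigma)\times\{p\}.\]
Ports form a directed graph $G$ with three kinds of edges: the bridges, the
\emph{waits} $(i,p)\to(i,q)$ for $p<q$, and the \emph{jumps}, which are the
pairs in $\In(x)\times\Out(x)$ for fixed $x$.

A path \emph{from token $x$ to token $y$} is a path in $G$, possibly of length
zero, from $\Out(x)$ to $\In(y)$. A path \emph{slides} if it has no waits and
either all its positions are rising ramps or all are falling ramps. Otherwise
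it is \emph{firm}. Intuitively, a firm path relates the elements represented by
$x$ and $y$ regardless of their windows, whereas a sliding path relates them
only for suitable windows.

\begin{definition}\label{def:chart}
A \emph{chart} is a layout satisfying the following conditions.
\begin{enumerate}
\item[(C1)] In each window of a ramp $Z$, the set of sorts of fixed points is
$\Sigma_Z$.
\item[(C2)] For a loose token $x$, all anchors in $\In(x)$ are $\leq x$ and all
anchors in $\Out(x)$ are $\geq x$.
\item[(C3)] There are finitely many critical points, and their labels are
steady.
\item[(C4)] Let $x\leq y$ be dependent tokens. If $x<y$ then
$\srt(x)\may\srt(y)$. If $x$ or $y$ is loose, there are $(i,p)\in\Out(x)$,
$(i,q)\in\In(y)$, and an anchor $\theta$ with $p\leq\theta\leq q$.
\item[(C5)] For each token $x$ with a demand $(\prec,B)$ there are tokens $x'$
and $y$ as follows. Either $x'=x$, or $x'>x$ has the sort of $x$ and is
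separated from it. Moreover, $\srt(x)\may\srt(y)\in B$, and
 \begin{enumerate}
 \item[(a)] $x'$ and $y$ are loose, $x'<y$, $\In(x')\subseteq\In(y)$, and
 $\Out(y)\subseteq\Out(x')$; or
 \item[(b)] some path from $x'$ to $y$ slides on rising ramps.
 \end{enumerate}
The mirror image holds for demands $(\succ,B)$.
\item[(C6)] For each token $x$ with a demand $(\parallel,B)$ there is a token
$y$ at another point, with $\srt(y)\in B$, such that
 \begin{enumerate}
 \item[(a)] there is no firm path from $x$ to $y$ or from $y$ to $x$, and $x,y$
 are not two fixed points of the same ramp; or
 \item[(b)] $x$ and $y$ are fixed, the closed interval between them contains no
 anchor and no whole window, and no monotone sequence of fixed points, with
 consecutive members dependent, leads from $x$ to $y$.
 \end{enumerate}
\end{enumerate}
\end{definition}

\subsection{Unfolding a chart}

\begin{lemma}\label{lem:unfold}
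If $\OO$ has a chart, then it has a solution.
\end{lemma}

\begin{proof}
Let $\widehat G$ be the graph on pairs $(i,s)$ of a channel and a real with the
following edges:
\begin{itemize}
\item waits $(i,s)\to(i,s')$ for $s<s'$;
\item jumps $(i,x)\to(j,x)$ for each fixed point $x$ that reads $i$ and writes
$j$;
\item $(i,p_n^-)\to(j,q_n^+)$ for each bridge $((i,p),(j,q))$ and each
$n\in\mathbb N$.
\end{itemize}
No edge goes to the left.

We build the solution from \emph{copies} of tokens. A fixed token $x$ of sort
$\sigma$ has one copy $X$, with $\cin(X)=R(\sigma)\times(-\infty,x]$ and
$\cout(X)=W(\sigma)\times[x,\infty)$. A loose token $x$ has, for each
\emph{level} $n\in\mathbb N$ and each \emph{parity} in $\{0,1\}$, a copy $X$
with
\[
\cin(X)=\{(i,s)\mid (i,p)\in\In(x),\ s\leq p_n^-\},\quad
\cout(X)=\{(j,s)\mid (j,q)\in\Out(x),\ s\geq q_n^+\}.
\]
Copies with the same point, parity, $\cin$, and $\cout$ are regarded as equal.
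So a token with a steady label has two copies, and by (C3) there are finitely
many critical copies. For every copy $X$, each node of $\cin(X)$ reaches each
node of $\cout(X)$ in $\widehat G$.

Write $X\sqsubseteq Y$ if $\widehat G$ has a path from $\cout(X)$ to $\cin(Y)$.
Write $X\lessdot Y$ if $X$ and $Y$ are copies of loose points $x<y$, have the
same parity, and satisfy $\cin(X)\subseteq\cin(Y)$ and
$\cout(Y)\subseteq\cout(X)$. Both relations are transitive, and composing them
in either order gives a subrelation of $\sqsubseteq$. Hence their union with
equality is a preorder.

Suppose that $X\sqsubseteq Y\sqsubseteq X$. The witnessing paths extend to a
closed walk, which must stay at a single real $s$. So both $\cin(X)$ and
$\cout(X)$ have a node at $s$. If $X$ is fixed, this means that its point is
$s$. If $X$ is loose, then $s\leq p_n^-\leq q_n^+\leq s$ for some places $p$ in
$\In$ and $q$ in $\Out$. Then $p=q=s$ is an anchor, and the point is $s$ by
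(C2). The same holds for $Y$. Next, $X\lessdot Y\sqsubseteq X$ implies
$X\sqsubseteq Y$, so it is impossible. We have shown:
\begin{enumerate}
\item[($\dagger$)] Copies equivalent in the preorder have the same point. If
$X\lessdot Y$, or if $X\sqsubseteq Y$ by a path that moves to the right, then
$X$ is strictly below $Y$.
\end{enumerate}
Identify equivalent copies, and put $X\prec Y$ if $X$ is strictly below $Y$ and
$\srt(X)\may\srt(Y)$. This is a partial order satisfying (P1) and (P4).

If $x\leq y$ are dependent tokens, then $X\sqsubseteq Y$ for all their copies.
This is clear when both are fixed, and follows from (C4) otherwise. So $X$ and
$Y$ are identified if they have the same point, and $X\prec Y$ if $x<y$. This
gives (P2).

Consider a copy $X$ of $x$ and a demand $(\prec,B)$, and take $x',y$ from (C5).
By the previous paragraph $X\preceq X'$ for some copy $X'$ of $x'$. In case (a)
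we have $X'\lessdot Y$ for the copy $Y$ of $y$ with the same level and parity.
In case (b), follow the sliding path in $\widehat G$, starting from a node of
$\cout(X')$ in its first ramp. Each edge can be taken after a wait within the
current ramp, because bridges start in every window and, by (C1), so do jumps.
We arrive at a node $(j,s)$ in the last ramp. Take a window of that ramp that
begins after $s$. Let $Y$ be a copy of $y$ at the level of this window if $y$
is loose, and the copy of a fixed point of sort $\srt(y)$ in this window
otherwise. In both cases $X'\prec Y$ by ($\dagger$). Demands $(\succ,B)$ are
handled by mirroring.

Finally, consider a demand $(\parallel,B)$ and take $y$ from (C6). In case (b),
a path of $\widehat G$ between the two copies cannot use a bridge, since every
bridge edge touches an anchor or spans a window. So it yields a sequence of the
kind excluded in (b), and the copies are incomparable.

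In case (a), let $n$ be a level of $X$ if $x$ is loose, the number of the
window containing $x$ if $x$ is fixed and in a ramp, and $0$ otherwise. If $y$
is loose, let $Y$ be its copy at level $n$, with parity different from that of
$X$ if $X$ has one. If $y$ is fixed and in a ramp, let $Y$ be the copy of a
fixed point of the same sort in the $n$-th window of that ramp. Otherwise let
$Y$ be the copy of $y$. Then $X$ and $Y$ have different points and are not
related by $\lessdot$.

Suppose that $X\sqsubseteq Y$; the converse case is the same. By adding waits,
we may assume that the path starts at the point of $X$ if $X$ is fixed, and at
some $q_n^+$ given by its label if $X$ is loose. Likewise it ends at the point
of $Y$ or at some $p_n^-$. Collapsing each ramp turns it into a path from $x$
to $y$ in $G$, which must slide. Say that it slides on rising ramps. Give
height $k$ to the $k$-th mark of each rising ramp, and height $k+\frac12$ to
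the interior of the $k$-th window. Along the path the height never decreases,
and each bridge increases it. It starts at $n+\frac12$ if $X$ is fixed and at
$n+1$ otherwise. It ends at $n+\frac12$ if $Y$ is fixed and at $n$ otherwise.
Hence both are fixed and no bridge is used, so $x$ and $y$ are in the same
ramp, contrary to (a). For falling ramps use the negated heights. Thus
$X\parallel Y$, which completes the proof of (P3).
\end{proof}

\subsection{From arbitrary solutions to charts}

\begin{lemma}\label{lem:fold}
If $\OO$ has a solution, then it has a chart with at most $6M$ places.
\end{lemma}

The proof takes up this subsection. Let $(P,\prec)$ be a solution. By closing
one element under witnesses, we may assume that $P$ is countable. Fix a linear
order $<$ extending $\prec$.

\paragraph{Blocks.}
Define separation in $(P,<)$ as for layouts. By (P2), if $x<x'$ are separated
then $x\prec x'$. Not being separated is an equivalence relation on each sort,
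and its classes are convex within the sort. We call them \emph{blocks}. An
element is \emph{loose} if it is in the first or the last block of its sort,
and \emph{fixed} otherwise. Note that a sort need not have a first or a last
block.

Embed $(P,<)$ in a bounded interval of $\RR$ so that all elements are isolated,
and take them as the points. Call a real \emph{tame} if points do not
accumulate at it from both sides. Tame reals are dense and include all points.
The \emph{primary anchors} are
\begin{itemize}
\item the infimum and the supremum of each first or last block;
\item the supremum of each occurring sort without a last block, called a
\emph{rising limit};
\item the infimum of each occurring sort without a first block, called a
\emph{falling limit}.
\end{itemize}
We may assume that they are tame. To ensure this, insert a dummy element at
each of these finitely many cuts before embedding, and delete it afterwards. In
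particular, no real is both a rising and a falling limit. There will be one
ramp for each limit.

\paragraph{The meaning of ports.}
For a channel $i$ and a tame real $s$ let
\begin{align*}
D(i,s)&=\{x\in P\mid \text{for each $s'>s$ there is $w<s'$ that writes $i$,
with } x\preceq w\},\\
U(i,s)&=\{y\in P\mid \text{for each $s'<s$ there is $r>s'$ that reads $i$,
with } r\preceq y\}.
\end{align*}
The set $D(i,s)$ is closed downwards under $\prec$, lies in $(-\infty,s]$,
grows with $s$, and contains all $w\leq s$ that write $i$. The mirror
statements hold for $U(i,s)$. Moreover,
\begin{equation}\label{eq:DU}
x\in D(i,s)\text{ and }y\in U(i,s)\quad\text{imply}\quad x\preceq y .
\end{equation}
Indeed, say that points do not accumulate at $s$ from the right. Then
$x\preceq w\leq s$ for some $w$ writing $i$. Whether $w<s$ or $w$ is the
isolated point $s$, there is $r\geq w$ reading $i$ with $r\preceq y$. By (P2),
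$w\preceq r$.

Write $(i,s)\Rightarrow(j,s')$ if $D(i,s)\subseteq D(j,s')$ and
$U(j,s')\subseteq U(i,s)$. This is a preorder, and it is \emph{monotone}: it
persists when $s$ decreases or $s'$ increases. By~\eqref{eq:DU},
\begin{equation}\label{eq:through}
U(i,s)\cap D(j,s')\neq\emptyset\quad\text{implies}\quad(i,s)\Rightarrow(j,s').
\end{equation}

Now let each of $p,q$ be a tame real or a ramp. Consider the statement
$(i,s)\Rightarrow(j,s')$, with tame $s\in p$ and $s'\in q$ quantified as
follows:
\begin{center}
\begin{tabular}{l|ccc}
 & real & rising ramp & falling ramp\\\hline
source $p$ & $s=p$ & $\forall s$ & $\exists s$\\
target $q$ & $s'=q$ & $\exists s'$ & $\forall s'$
\end{tabular}
\end{center}
We write $(i,p)\lead(j,q)$ if the statement holds with universal quantifiers
first, and $(i,p)\flead(j,q)$ if it holds with existential quantifiers first.
The two differ only if $p,q$ are both rising or both falling. By monotonicity,
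both depend only on the limits of the ramps and not on their closed ends, which
we are still free to choose.

\paragraph{Choosing the ramps.}
For each rising limit $\theta$ we choose reals $a_Z<c_Z<d_Z<\theta$ outside the
closure of $P$. The ramp is $Z=[c_Z,\theta)$, the real $a_Z$ is an additional
anchor, and we put $J_Z=[a_Z,\theta)$. Falling limits are treated by mirroring,
and so are all the conditions below. There are at most three places for each
end of each sort, hence at most $6M$ in total.

First choose the reals $a_Z$ so close to their limits that the intervals $J_Z$
are pairwise disjoint, contain no primary anchors, and satisfy:
\begin{enumerate}
\item[(R1)] Each sort occurring in $J_Z$ accumulates at $\theta$.
\item[(R2)] Let $x$ be critical. If $x\in D(i,s)$ for some $s<\theta$, then
$x\in D(i,a_Z)$. If $x\in U(i,a_Z)$, then $x\in U(i,\theta)$.
\end{enumerate}
Condition (R2) can be met because there are finitely many critical elements.
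Next choose the reals $c_Z$ so that:
\begin{enumerate}
\item[(R3)] If $g\flead g'$ for gates $g,g'$, then the existential quantifiers
are witnessed by the closed ends of the ramps.
\item[(R4)] If $Z<Z'$ are rising and $(i,Z)\lead(j,Z')$, then
$(i,c_Z)\Rightarrow(j,c_{Z'})$.
\end{enumerate}
There are finitely many gates, so by monotonicity (R3) holds whenever all $c_Z$
are close enough to their limits. To get (R4), move them further towards their
limits, treating rising ramps from left to right and falling ramps from right
to left. Then choose $d_Z$ so close to $\theta$ that:
\begin{enumerate}
\item[(R5)] If $(i,Z)\lead(j,Z)$, then $(i,c_Z)\Rightarrow(j,d_Z)$.
\item[(R6)] If $(i,d_Z)\lead g$ for a gate $g$, then $(i,Z)\lead g$.
\end{enumerate}
For (R6), note that if $(i,Z)\lead g$ fails, then $(i,s)\lead g$ fails for all
$s$ close to $\theta$.

Finally, using (R1), choose the marks outside $P$ so that each window contains
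every sort occurring in its ramp. Since $J_Z$ has no primary anchors, its
points of any one sort are all fixed or all loose. Let $\Sigma_Z$ be the set of
sorts of fixed points in $Z$. Then (C1) holds.

\paragraph{Bridges and labels.}
The bridges are all pairs of gates $((i,p),(j,q))$ with $p\leq q$ and
$(i,p)\lead(j,q)$. A loose point $x$ gets three labels, not necessarily
distinct.
\begin{itemize}
\item In the \emph{plain} label, $(i,p)\in\In$ iff $x\in U(i,s)$, where $s=p$
for an anchor $p$, the condition must hold for all $s\in p$ if $p$ is rising,
and for some $s\in p$ if $p$ is falling. The set $\Out$ is defined by
mirroring. In particular, for rising $q$ we have $(j,q)\in\Out$ iff
$x\in D(j,s)$ for some $s\in q$.
\item The \emph{high} label differs from the plain one only in that, for rising
$Z$, we put $(i,Z)\in\In$ iff $x\in U(i,d_Z)$.
\item The \emph{low} label is the mirror image of the high one.
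\end{itemize}
These sets have the required closure properties, and (C2) holds, by the basic
properties of $D$ and $U$. All pairs in $\In\times\Out$ are bridges,
by~\eqref{eq:through} for the plain label and by~\eqref{eq:through} and (R6)
for the other two.

If $x$ is critical, then by (R2) each gate of $\In$ at a rising ramp is
followed in $\In$ by the gate at its limit. Likewise, each gate of $\Out$ at a
rising ramp $Z$ is preceded in $\Out$ by the gate at $a_Z$. Together with the
mirror statements, this gives (C3).

For (C4), let $x\leq y$, where $x$ writes $i$ and $y$ reads $i$. The claim
about $\may$ follows from (P1) and (P2). If $x$ is loose, let $\theta$ be the
supremum of its block. Then $\theta\leq y$, since otherwise $y$ would separate
$x$ from another member of the block. So $x\in D(i,\theta)$ and
$y\in U(i,\theta)$, and $\theta$ is the required anchor. The case of loose $y$
is the mirror image.

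\begin{claim}
Condition \textup{(C5)} holds.
\end{claim}

\begin{proof}
Let $\sigma$ be an occurring sort without a last block, and let $Z_\sigma$ be
the ramp at its supremum. The points of sort $\sigma$ in $Z_\sigma$ are fixed.
Some sort $\rho$ dependent with $\sigma$ accumulates at the limit of
$Z_\sigma$. By symmetry of dependence we can pick
$i_\sigma\in W(\sigma)\cap R(\rho)$ and $j_\sigma\in W(\rho)\cap R(\sigma)$.
Then:
\begin{enumerate}
\item[(i)] for each $s\in Z_\sigma$, all sufficiently late points of sort
$\sigma$ are in $U(i_\sigma,s)$;
\item[(ii)] each point of sort $\sigma$ is in $D(j_\sigma,s)$ for some
$s\in Z_\sigma$.
\end{enumerate}
Call a point of sort $\tau$ \emph{final} if it is in the last block of $\tau$,
or if $\tau$ has no last block and the point is in $Z_\tau$. Every point is
$\preceq$ some final point of its sort, so each demand $(\prec,B)$ has a final
witness. Consider such a demand of a token $x$ of sort $\sigma$.

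\emph{Case 1: $\sigma$ has a last block.} Let $x'=x$ if $x$ is in this block,
and let $x'$ be any token in it otherwise. Take a final witness $y\succ x'$, of
sort $\tau$. If $\tau$ has a last block, use the high label of $y$ when $x'$
has the high label, and the plain label otherwise. Then (a) holds, because the
sets $U$ are closed upwards and the sets $D$ downwards. If $\tau$ has no last
block, then $(j_\tau,Z_\tau)\in\Out(x')\cap\In(y)$ by (ii), so (b) holds.

\emph{Case 2: $\sigma$ has no last block.} Take a point $x'>x$ of sort $\sigma$
in $Z_\sigma$ that is separated from $x$. We have
$(i_\sigma,Z_\sigma)\in\Out(x')$. There is a sort $\tau\in B$ such that
arbitrarily late points of sort $\sigma$ have final witnesses of sort $\tau$.
If $\tau$ has a last block, then by (i) one of these witnesses is in
$U(i_\sigma,d_{Z_\sigma})$, and its high label has
$(i_\sigma,Z_\sigma)\in\In$. Otherwise, (i), (ii), and~\eqref{eq:through} show
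that $((i_\sigma,Z_\sigma),(j_\tau,Z_\tau))$ is a bridge. Either way (b) holds.

In both cases $\sigma\may\tau$ by (P1).
\end{proof}

It remains to check (C6). The key fact is that firm paths reflect true
comparabilities, except near the closed end of a ramp.

\begin{claim}\label{cl:lift}
If there is a firm path from a token $u$ to a token $v$, then $u\preceq v$, or
both are fixed and lie in the same interval $J_Z$.
\end{claim}

\begin{proof}
By merging consecutive waits and then splitting them at anchors, we may assume
that all reals on the path are tame and no wait passes over an anchor.

Every edge $g\to g'$ satisfies $g\lead g'$. For bridges this is the definition.
For jumps it follows from~\eqref{eq:through}, together with (C1) inside ramps.
Waits even satisfy $g\flead g'$. The relation $\lead$ is reflexive. It is also
transitive, because an intermediate ramp is quantified existentially in one of
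the two statements and universally in the other. Suppose further that
$g\lead g'\lead g''$, where $g$ and $g''$ are at rising ramps. If $g'$ is not
at a rising ramp, or if one of the two steps satisfies $\flead$, then the
witness for $g''$ does not depend on the real chosen for $g$. So
$g\flead g''$. The same holds for falling ramps. It follows that the ends of
any path are related by $\lead$, and the ends of a firm path by $\flead$.

Let our path go from $(i,p)\in\Out(u)$ to $(j,q)\in\In(v)$. By~\eqref{eq:DU},
it suffices to find $s,s'$ with
\[u\in D(i,s),\qquad(i,s)\Rightarrow(j,s'),\qquad v\in U(j,s').\]
We have $u\in D(i,s)$ for some $s\in p$, and if $p$ is falling we can take
$s=c_p$. Likewise $v\in U(j,s')$ for some $s'\in q$, and if $q$ is rising we
can take $s'=c_q$. So we are done if $p$ is not falling and $q$ is not rising,
as then there are no existential quantifiers. By (R3), we are also done if $p$
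and $q$ are both places.

Up to mirroring, the remaining case is that $q$ is rising and $p$ is a real
that is not an anchor. Then $u$ is the fixed point $p$. Let $(k,r)$ be the
first gate on the path. It is entered by a wait from a port $(k,s)$ at a real
$s$, and $u\in D(k,s)$. Also $(k,r)\lead(j,q)$. If $r$ is an anchor, (R3)
finishes the proof.

Otherwise there is no anchor between $u$ and the ramp $r$. The left end of a
falling ramp is an anchor, so $r$ is rising, and $u\in J_r$. We have
$u\in D(k,c_r)$. If $r<q$, apply (R4). If $r=q$ and $v$ is loose, then
$v\in U(j,d_q)$ whichever label it has, and we apply (R5). If $r=q$ and $v$ is
fixed, then $u$ and $v$ are fixed points of $J_q$.
\end{proof}

Now take a token $x$ with a demand $(\parallel,B)$ and a witness $y\parallel x$
in $P$, with any label if it is loose. Unless both are fixed and lie in the
same $J_Z$, Claim~\ref{cl:lift} gives (C6a). So suppose that they do, and say
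$x<y$. There is no anchor in $[x,y]$. If $[x,y]$ contains a window, let $y'$ be
a point of sort $\srt(y)$ in the leftmost such window, and otherwise let
$y'=y$. Then $y'$ is fixed and $[x,y']$ contains no window. Given an increasing
sequence from $x$ to $y'$ with consecutive members dependent, we could replace
its last member by $y$ and get $x\prec y$ from (P2). So there is no such
sequence, and $y'$ satisfies (C6b). This proves Lemma~\ref{lem:fold}. \qed

\subsection{Finding a chart}

Over a given frame, a chart is just a labelling of $\RR$ by finitely many
propositions. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:ltl}
Given $\OO$ and a frame with $\ell$ places, one can compute, in time polynomial
in $|\OO|+\ell+(\ell+1)^{2K}$, a temporal formula that is satisfiable over
$\RR$ iff there is a chart over this frame.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
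By Lemmas~\ref{lem:unfold} and~\ref{lem:fold}, $\OO$ has a solution iff it has
a chart with at most $6M$ places. The frames with so many places have size
polynomial in $|\OO|$. Go through them, applying Lemma~\ref{lem:ltl} and
Theorem~\ref{thm:reynolds} to each.
\end{proof}

\section{Clusters and other relations allowed}
\label{sec:full}

We now reduce $\FOT$ to order problems. There will be doubly exponentially many
sorts, but only exponentially many channels, which is why
Theorem~\ref{thm:order} distinguishes the two parameters.

Fix a sentence $\varphi$ of the form~\eqref{eq:scott}, of size $n$, over a
signature containing $t$ and $F$. A \emph{1-type} is the atomic type of an
element, and a \emph{2-type} is the atomic type of an ordered pair of distinct
elements. Let $N$ be the number of 1-types. A 2-type is \emph{admissible} if it
satisfies $\eta(x,y)\wedge\eta(y,x)$ and $t$ is transitive on its two elements.
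Its \emph{direction} is $\equiv$, $\prec$, $\succ$, or $\parallel$, according
to whether it contains both of $t(x,y)$ and $t(y,x)$, only the first, only the
second, or neither. A direction is \emph{allowed} for a pair of 1-types if some
admissible 2-type has this direction and these 1-types.

\paragraph{Kinds.}
We use the \emph{colours} $0,\dots,2m^2$ and the \emph{names} $0,\dots,N^4$. A
\emph{kind} $k$ consists of a 1-type, a colour, and, for each $h\leq m$,
\begin{itemize}
\item an admissible 2-type $\pi_h(k)$ that satisfies $\psi_h$ and whose first
1-type is that of $k$;
\item a colour $\chi_h(k)$ and a name $\nu_h(k)$.
\end{itemize}
A kind $k'$ \emph{suits} $(k,h)$ if its 1-type is the second 1-type of
$\pi_h(k)$, its colour is $\chi_h(k)$, and $\pi_{h'}(k')$ is the inverse of
$\pi_h(k)$ for every $h'$ such that $\chi_{h'}(k')$ is the colour of $k$. We
call $(k,h)$ \emph{internal} if $\pi_h(k)$ has direction $\equiv$.

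\paragraph{Blueprints.}
A sort $\sigma$ consists of a name, a set $\Up(\sigma)$ of 1-types, and a
non-empty multiset of kinds with multiplicities at most $m+1$. The members of
the multiset are the \emph{slots} of $\sigma$, and $\tp(\sigma)$ is the set of
their 1-types. A set of 1-types is \emph{repeatable} if one of the directions
$\prec,\parallel$ is allowed for all ordered pairs of its members. A
\emph{blueprint} is a set $\Sigma$ of sorts, no two with the same non-zero
name, such that for each $\sigma\in\Sigma$:
\begin{enumerate}
\item[(B1)] The direction $\equiv$ is allowed for the 1-types of any two
distinct slots, and $\prec$ is allowed for all pairs in
$\tp(\sigma)\times\Up(\sigma)$.
\item[(B2)] If $\sigma$ has name $0$, then $\tp(\sigma)$ is repeatable.
\item[(B3)] Let $e$ be a slot of kind $k$. For each $h$ such that $(k,h)$ is
internal or $\nu_h(k)\neq0$, one can choose a slot whose kind suits $(k,h)$. It
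is a slot of $\sigma$ other than $e$ if $(k,h)$ is internal, and a slot of the
sort named $\nu_h(k)$ otherwise. The same slot is chosen for $h$ and $h'$ only
if $\pi_h(k)=\pi_{h'}(k)$.
\end{enumerate}

A blueprint defines an order problem $\OO_\Sigma$. A sort is critical if one of
its 1-types contains $F$. We let $\sigma\may\tau$ iff
$\tp(\tau)\cup\Up(\tau)\subseteq\Up(\sigma)$. The channels are the pairs
$(\alpha,\beta)$ of 1-types for which $\parallel$ is not allowed. A sort
$\sigma$ writes $(\alpha,\beta)$ if $\alpha\in\tp(\sigma)$, and reads it if
$\beta\in\tp(\sigma)$. Dependence is symmetric, as $(\beta,\alpha)$ is then a
channel too. For each kind $k$ in $\sigma$ and each non-internal $(k,h)$, the
sort $\sigma$ has the demand $(*,B)$, where $*$ is the direction of $\pi_h(k)$
and $B$ is the set of sorts with name $\nu_h(k)$ that contain a kind suiting
$(k,h)$.

\begin{lemma}\label{lem:reduce}
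The sentence $\varphi$ has a model with finite $F$ iff $\OO_\Sigma$ has a
solution for some blueprint $\Sigma$.
\end{lemma}

\begin{proof}
Take a model with finite $F$, and functions $f_1,\dots,f_m$ selecting witnesses
for the conjuncts of~\eqref{eq:scott}. Join each element $e$ to the elements
$f_{h'}(f_h(e))$ different from $e$. This graph has out-degree at most $m^2$,
so each of its finite subgraphs has a vertex of degree at most $2m^2$. By
compactness it has a proper colouring with our colours.

Consider a cluster whose set of 1-types is not repeatable. It contains a pair
of 1-types for which $\prec$ is not allowed, and a pair for which $\parallel$
is not allowed. No other cluster contains both these pairs, since the two
clusters could be neither comparable nor incomparable. So there are at most
$N^4$ such clusters. Give them distinct non-zero names, and give name $0$ to
all other clusters.

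Let the kind of $e$ record its 1-type and colour and, for each $h$, the 2-type
of $(e,f_h(e))$, the colour of $f_h(e)$, and the name of the cluster of
$f_h(e)$. If $e$ has kind $k$, then the kind of $f_h(e)$ suits $(k,h)$, because
$f_{h'}(f_h(e))$ can have the colour of $e$ only if it equals $e$. Let the sort
of a cluster record its name, the 1-types in clusters strictly above it, and
its multiset of kinds truncated at $m+1$. These sorts form a blueprint
$\Sigma$. For (B3), note that an element and its witnesses are at most $m+1$
elements, so they can be mapped injectively to slots of the right kinds. The
order of clusters is a solution of $\OO_\Sigma$.

Conversely, take a solution of $\OO_\Sigma$. Replace each element whose sort
has name $0$ by $m$ replicas. They form a chain or an antichain, as (B2)
permits, and are related to everything else as the original was. Then replace
each element of the resulting order by a cluster made of the slots of its sort.
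Every pair of distinct elements now has a direction, and this direction is
allowed for their 1-types. Within a cluster this follows from (B1), and between
replicas of one element from (B2). For other comparable clusters it follows
from (P1) and (B1), and for other incomparable clusters from (P2).

For each element $e$ of kind $k$ and each $h$, select an element $f_h(e)\neq e$
that lies in the direction of $\pi_h(k)$ and whose kind suits $(k,h)$. If
$(k,h)$ is internal, use (B3). Otherwise take a witness for the corresponding
demand. Use the slot given by (B3) if $\nu_h(k)\neq0$, and a suiting slot in
the $h$-th replica if $\nu_h(k)=0$. Assign the 2-type $\pi_h(k)$ to
$(e,f_h(e))$.

These assignments do not clash. If $f_h(e)=f_{h'}(e)$ with $h\neq h'$, then
both were selected using (B3), so the 2-types agree. If $f_{h'}(f_h(e))=e$,
they are mutually inverse by the definition of suiting. Give every remaining
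pair an admissible 2-type with the right direction and 1-types. The relation
$t$ is transitive, because the clusters are partially ordered and, by
admissibility, all elements of clusters with at least two elements have
$t$-loops. So we have a model of $\varphi$, and $F$ is finite by (P4).
\end{proof}

There are $2^{n^{O(1)}}$ kinds. So a blueprint has $M\leq2^{2^{n^{O(1)}}}$
sorts, while $K\leq N^2\leq 2^{O(n)}$. Hence $|\OO_\Sigma|+(6M+1)^{2K}$ is
doubly exponential in $n$. Going through all blueprints and applying
Theorem~\ref{thm:order}, we obtain the upper bound.

\begin{theorem}\label{thm:upper}
Partially finite satisfiability for $\FOT$ is in \EES.
\end{theorem}

\section{A matching lower bound}
\label{sec:lower}

The idea of the lower bound is that any two sequences of incomparable witnesses
with a common start can be forced to advance in step. Together they then act as
an automaton with universal branching that reads a single word. Its states are
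clusters, so there can be doubly exponentially many of them.

\begin{lemma}\label{lem:lower}
For each language in \EES\ there is a polynomial-time computable map from words
to $\FOT$ sentences, which sends members of the language to sentences with a
finite model, and all other words to unsatisfiable sentences. The sentences use
only $t$ and unary predicates.
\end{lemma}

\begin{proof}
From the input we compute a polynomially bounded number $n$ and a deterministic
one-tape machine that starts on the blank tape, halts, and accepts iff the
input is in the language. With $L=2^{2^n}$, the machine stays within cells
$0,\dots,L-4$. Let $\Gamma$ be the set of cell contents, including those that
carry the head and the state. Let $\delta\colon\Gamma^3\to\Gamma$ be the local
transition rule, under which halting configurations repeat. Define a word $w$
by letting $w_0$ be the initial content of cell $0$, letting $w_{-2},w_{-1}$
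and $w_1,\dots,w_{L-2}$ be blank, and putting
\begin{equation}\label{eq:word}
w_{p+L-2}=\delta(w_{p-2},w_{p-1},w_p)\qquad(p\geq0).
\end{equation}
The two clauses for $w_{L-2}$ agree, and $w_0w_1\cdots$ lists the successive
configurations, each of length $L-1$.

\emph{The sentence.} We require $t$ to be reflexive, so that
$t(x,y)\wedge t(y,x)$ defines the clusters. Each cluster has a \emph{phase} in
$\mathbb Z_5$, a \emph{view} in $\Gamma^3$, and a \emph{task} in
$\Gamma\cup\{\mathsf{main},\mathsf{init}\}$. These are given by unary
predicates that are constant on clusters.

Each cluster also has a \emph{counter} in $\{0,\dots,L-1\}$. To represent it,
give each element an $n$-bit index and a data bit. Require that each element
has a cluster-mate with the next index modulo $2^n$, and that cluster-mates
with equal indices have equal data bits. A carry predicate marks the elements
all of whose cluster-mates with smaller index have data bit $1$. Increment
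between two clusters is then a universal condition on pairs of elements with
equal indices. The tests ``$=0$'', ``$\geq2$'', and ``$=L-1$'' are expressed by
quantifying over the cluster.

Call $Y$ a \emph{child} of $X$ if $X\parallel Y$ and the phase of $Y$ is that
of $X$ plus one. A cluster is a \emph{checker} if its task is not
$\mathsf{main}$, and it is \emph{accepting} if the first symbol of its view
carries the accepting state. The sentence says the following.
\begin{enumerate}
\item Of two incomparable clusters, one is a child of the other, or they have
the same phase and view. The view of a child of a cluster with view
$(\alpha,\beta,\gamma)$ begins with $\beta,\gamma$.
\item If a checker $Y$ is a child of a checker $X$, then they have the same
task, and the counter of $Y$ is that of $X$ plus one modulo $L$.
\item There is a $\prec$-minimal \emph{root} cluster with task $\mathsf{main}$,
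phase $0$, and view $(w_{-2},w_{-1},w_0)$. It has a child with task
$\mathsf{init}$ and counter $0$.
\item A non-accepting cluster with task $\mathsf{main}$ and view $v$ has a
child with task $\mathsf{main}$, and a child with task $\delta(v)$ and counter
$0$. A non-accepting checker with counter less than $L-1$ has a child that is a
checker.
\item The view of a checker with task $\gamma\in\Gamma$ and counter $L-1$
begins with $\gamma$. The view of a checker with task $\mathsf{init}$ and
counter at least $2$ begins with a blank. No view contains the rejecting state.
\end{enumerate}
This is an $\FOT$ sentence of polynomial size.

\emph{Suppose that the machine accepts.} Starting from the root, generate the
tree of children required by items 3 and 4. Give the view
$(w_{p-2},w_{p-1},w_p)$ to all nodes at depth $p$. The tree is finite, since
$w$ contains the accepting state. Put $X\prec Y$ if $X$ has smaller depth than
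$Y$ and is not the parent of $Y$. This relation is transitive, and two distinct
nodes are incomparable iff they have the same depth or are adjacent in the
tree. Replacing each node by a cluster of size $2^n$ gives a finite model.

\emph{Suppose that the sentence has a model}, finite or not. Fix a root. A
\emph{thread} is a sequence of clusters $X_0,X_1,\dots$ that starts at the root
and in which each cluster is a child of the previous one. Let $(X_p)$ and
$(Y_p)$ be threads.

We first show that $X_p\prec Y_{p+2}$ whenever both exist. By item 1, clusters
whose phases differ by $2$ or $3$ are comparable. So the case $p=0$ follows
from minimality of the root. If $X_p\prec Y_{p+2}$, then $X_p\prec Y_{p+3}$,
because otherwise $Y_{p+3}\prec Y_{p+2}$. Then $X_{p+1}\prec Y_{p+3}$, because
otherwise $X_p\prec X_{p+1}$.

Next we show that the views of $X_{p+2}$ and $Y_{p+2}$ begin with the same
symbol. The first symbol of $X_{p+2}$ is the second symbol of $X_{p+1}$ and the
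third of $X_p$, and likewise for the other thread. If the symbols differ, then
by item 1 each of $X_p,X_{p+1},X_{p+2}$ is distinct from, and comparable with,
each of $Y_p,Y_{p+1},Y_{p+2}$. Consecutive members of a thread are
incomparable, so all nine comparisons go the same way. This contradicts
$X_p\prec Y_{p+2}$ and $Y_p\prec X_{p+2}$.

Now follow children with task $\mathsf{main}$ from the root, stopping at the
first accepting cluster if there is one. Let $w'_{p-2}$ be the first symbol of
the view at step $p$. By what we have just shown, all threads see the same
symbols $w'$, and none meets an accepting cluster before this thread does. By
items 2--5, the checkers with task $\mathsf{init}$ force $w'_1,\dots,w'_{L-2}$
to be blank, and the checkers started at step $p$ force~\eqref{eq:word} for
$w'$, as far as $w'$ is defined. So $w'$ is a prefix of $w$, possibly all of
it. Either it ends with the accepting state, or it is infinite and avoids the
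rejecting state. In both cases the machine accepts.
\end{proof}

Theorem~\ref{thm:upper} and Lemma~\ref{lem:lower} together give the main
result.

\begin{theorem}\label{thm:main}
Unrestricted, finite, and partially finite satisfiability for two-variable
logic with one transitive relation are \EES-complete.
\end{theorem}

\section{An application to description logics}
\label{sec:dl}

Let $\mathcal L$ be $\mathcal{ALC}$ extended with nominals, inverse roles, the
identity role, unrestricted Boolean operations on roles, role inclusions, and
one transitive role name. It contains $\mathcal{SHOI}$ with one transitive
role. The standard translation turns an $\mathcal L$ knowledge base into an
$\FOT$ sentence of polynomial size, with individuals represented by singleton
predicates; see~\cite{LSW01} for the correspondence. A \emph{two-variable
query} is any $\FO$ sentence. Instance queries and unions of tree-shaped
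conjunctive queries are examples.

Following~\cite{GMPRS26}, write $\mathcal K\models_FQ$ if $Q$ holds in every
model of $\mathcal K$ with finite $F$. For a TBox $\mathcal T$ and a set
$\mathcal F$ of concept names, write
$Q_1\subseteq_{\mathcal T,\mathcal F}Q_2$ if, for every ABox $\mathcal A$, the
query $Q_1$ implies $Q_2$ in all models of $(\mathcal T,\mathcal A)$ that
interpret the names in $\mathcal F$ exactly as listed in $\mathcal A$.

\begin{corollary}
For $\mathcal L$ and two-variable queries, partially finite entailment and
containment in the presence of closed predicates are \EES-complete.
\end{corollary}

\begin{proof}
Entailment fails iff $\mathcal K\wedge\neg Q$ has a model with finite $F$. As
observed in~\cite{GMPRS26}, quantifying over ABoxes amounts to requiring the
closed predicates to be finite. So containment fails iff
$\mathcal T\wedge Q_1\wedge\neg Q_2$ has a model in which the union of the
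predicates in $\mathcal F$ is finite. Theorem~\ref{thm:upper} gives both upper
bounds. For hardness, take the empty knowledge base, a valid $Q_1$, and
$Q=Q_2=\neg\varphi$ with $\varphi$ from Lemma~\ref{lem:lower}.
\end{proof}

\section{Conclusion}
\label{sec:end}

Two-variable logic remains decidable with one transitive relation, and its
complexity is the same whether none, some, or all of the model is required to
be finite. Finiteness enters the charts through the single condition (C3).

Our lower bound needs clusters of exponential size, so it does not settle the
exact complexity when $t$ is required to be a partial order. It would also be
interesting to know whether charts can be adapted to conjunctive queries with
cycles over the transitive relation.

\appendix

\section{Missing proofs for Section~\ref{sec:order}}
\label{app}

We represent temporal formulas as circuits. Naming each subformula by a fresh
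proposition turns a circuit into an equisatisfiable formula of polynomial size.
Let $\mathsf K\alpha=\neg(\neg\alpha\Until\top)$, which says that $\alpha$
holds arbitrarily close on the right.

\subsection{Describing runs}

A \emph{system} is a finite set $Q$ of states with a temporal formula
$\delta_{qq'}$ for each pair of states. A \emph{run} from $(q,s)$ to $(q',s')$
consists of states $q=q_0,\dots,q_l=q'$ and reals
$s\leq s_1\leq\dots\leq s_l\leq s'$ such that $\delta_{q_{h-1}q_h}$ holds at
$s_h$ for each $h$. A run may always wait, so loops can be removed and we may
assume $l<|Q|$.

\begin{lemma}\label{lem:runs}
Given a system, states $q,f$, and a formula $\gamma$, one can compute in
polynomial time temporal formulas expressing at a real $x$ that
\begin{enumerate}
\item for some $y\geq x$ satisfying $\gamma$ there is a run from $(q,x)$ to
$(f,y)$;
\item for some $y>x$ satisfying $\gamma$ there is no run from $(q,x)$ to
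$(f,y)$, provided that $\mathsf K\gamma$ fails at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first formula, unfold the definition of a run $|Q|$ times.

For the second, let $\Phi_q$ hold at $z$ if $\gamma$ holds somewhere in
$[z,\infty)$ and there are runs from $(q,z)$ to $(f,y)$ for \emph{all}
$y\geq z$ satisfying $\gamma$. Let $z^*$ be the infimum of these $y$. Let
$\mathit{Soon}_q$ be a circuit saying that $f$ is reachable from $q$ along
pairs $(r,r')$ for which $\mathsf K\delta_{rr'}$ holds, and put
\[\Phi^0_q=(\gamma\wedge[q=f])\vee
(\neg\gamma\wedge\mathsf K\gamma\wedge\mathit{Soon}_q).\]
Then $\Phi_q$ holds at $z$ iff there is a run from $(q,z)$ to some $(q',z^*)$
such that $\Phi^0_{q'}$ holds at $z^*$. This is clear if $z^*$ satisfies
$\gamma$. Otherwise, for $y$ close enough to $z^*$, the transitions enabled
somewhere in $(z^*,y]$ are exactly those enabled arbitrarily close on the right
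of $z^*$, and they can be taken in any order. Hence $\Phi_q$ is expressed by
$\Phi_q^{2|Q|}$, where
\[\Phi_q^{h+1}=\Phi^h_q\ \vee\ \bigvee_{q'}(\delta_{qq'}\wedge\Phi^h_{q'})\
\vee\ \big(\neg\gamma\wedge(\neg\gamma\Until\Phi^h_q)\big).\]
Let $\mathit{Now}_{qq'}$ say that $q'$ is reachable from $q$ by transitions
enabled at the current real. The required formula is
\[(\top\Until\gamma)\wedge\neg\bigvee_{q'}
\big(\mathit{Now}_{qq'}\wedge(\neg\gamma\Until\Phi_{q'})\big).\qedhere\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ltl}}

We use one proposition for each place, each sort, and each of the at most
$(\ell+1)^{2K}$ labels, one for the marks, and one for the fixed points.
Accumulation is expressed by $\mathsf K$ and its mirror image. A set of reals
is finite iff it is bounded and accumulates nowhere. The marks of a rising ramp
have the required form iff they include its closed end, are cofinal in it, and
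accumulate nowhere in it. So being a layout and conditions (C1)--(C3) are
expressible.

The \emph{class} of a token consists of its sort together with its label if it
is loose, or its ramp if it is fixed and in a ramp. We call the remaining
tokens \emph{outer}, and their class is just their sort. For a token that is
not outer, $\In$ and $\Out$ are sets of gates determined by the class. Given
(C1), the sliding paths are determined by the frame. So, once the classes of
the tokens involved are given, (C4) and (C5) only concern the order of at most
four points and anchors, and they are expressed by nesting ``sometime''
operators.

It remains to express (C6). We treat each pair of classes for $x$ and $y$
separately, using Lemma~\ref{lem:runs} and its mirror image.

For (C6b) with $x<y$, take a system whose states include the channels, an
initial state, and a final state. The initial state can always move to the
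channels written by the sort of $x$. The channels read by the sort of $y$ can
always move to the final state. At each fixed point, each channel it reads can
move to each channel it writes. Add a transition from the initial to the final
state at every anchor. For each ramp, add a route from the initial to the final
state that sees a mark, a non-mark, and a mark of that ramp. Then (C6b) says
that there is no run from $x$ to $y$, and item~2 of Lemma~\ref{lem:runs}
applies because points are isolated.

For (C6a), represent each anchor by itself and each ramp by its closed end.
Paths in $G$ are runs of a system whose state is the current channel or the
bridge being crossed. The system makes the jumps of an outer token at its
point, and the jumps inside a ramp $Z$, which are known from $\Sigma_Z$, at the
representative of $Z$. It enters and leaves a bridge at the representatives of
its two places. To recognise firm paths, it also remembers the place of its
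last step, if any, and whether the path so far slides. A wait has occurred
whenever the next step, or the end of the path, is elsewhere. The number of
states is polynomial in $K$ and $\ell$.

If $x$ and $y$ are both outer, every path between them is firm, and we apply
item~2 as before. Otherwise, item~1 and its mirror image express the existence
of a firm path between two given gates, and between a given gate and the
current outer token, in either direction. The existence of a suitable $y$ is
then expressed from these formulas using Boolean connectives and the operator
``somewhere''. \qed

\end{document}
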